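\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmn}{\R^{m\times n}}
\newcommand{\F}{\mathcal{F}_{\alpha}}
\newcommand{\Fb}{\overline{\mathcal{F}}_{\alpha}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\na}{\nabla^{\alpha}}
\newcommand{\Da}{D^{\alpha}}
\newcommand{\Sone}{S^{\alpha,1}}
\newcommand{\Sg}{S^{\alpha,1}_g(\Omega;\R^m)}
\newcommand{\bvg}{BV^{\alpha}_g(\Omega;\R^m)}
\newcommand{\Cc}{C_c^{\infty}}
\newcommand{\loc}{\mathrm{loc}}
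\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\jb}{\langle}{\rangle}

\title[The Fractional Plateau Problem]{The Fractional Plateau Problem: Solvability on Lipschitz Domains and Blow-up at the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear growth functionals of the Riesz fractional gradient are known to have minimizers after relaxation to the space of bounded fractional variation. We prove that no relaxation is needed if the integrand is at least as elliptic as the area integrand. On every bounded Lipschitz domain, for every complementary value and for any number of components, the original functional has a unique minimizer in the fractional Sobolev space, and all minimizing sequences converge to it in norm. In particular, the fractional Plateau problem has a solution that is smooth in the interior, without the mean convexity that the classical problem requires. We also identify what takes the place of the classical loss of boundary values. For smooth radial data on a ball, the solution is either globally H\"older continuous or blows up like the distance to the boundary raised to the power $-(1-\alpha)/2$, where $\alpha$ is the order of the gradient. Blow-up occurs for an open and dense set of such data, which contains all nontrivial radially decreasing ones.
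\end{abstract}

\maketitle

\section{Introduction}

Integral functionals in which the gradient is replaced by a nonlocal operator appear in continuum mechanics and in imaging. A large part of their theory is built on the Riesz fractional gradient of Shieh \& Spector \cite{SS15,SS18},
\[
\na \phi(x)=\mu_{n,\alpha}\int_{\R^n}\frac{\phi(y)-\phi(x)}{\abs{y-x}^{n+\alpha}}\,\frac{y-x}{\abs{y-x}}\,dy \quad\text{for $\phi\in\Cc(\R^n)$ and $x\in\R^n$},
\]
where $\alpha\in(0,1)$ and $\mu_{n,\alpha}>0$ is a normalizing constant. The associated space $S^{\alpha,p}(\R^n;\R^m)$ consists of the $L^p$-functions whose distributional fractional gradient lies in $L^p$. For a bounded open set $\Omega\subset\R^n$, the Dirichlet class $S^{\alpha,p}_g(\Omega;\R^m)$ is formed by those among them that agree with a given $g$ on $\Omega^c$. If $p>1$, the direct method produces minimizers in this class for convex, polyconvex and quasiconvex integrands of $p$-growth \cite{SS15,BCM20,KrS22}.

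The case $p=1$ was taken up by Sch\"onberger \cite{Sch24}, who studied
\[
\F(u)=\int_{\R^n} f(\na u)\,dx\quad\text{for $u\in\Sg$}
\]
with $f$ of linear growth. Since minimizing sequences may concentrate, he relaxed $\F$ to the class $\bvg$ of functions of bounded fractional variation, introduced by Comi \& Stefani \cite{CS19}. For these functions the fractional gradient is a measure $\Da u=\na u\,dx+\Da_s u$ with singular part $\Da_su$. For convex $f$ with recession function $f^\infty$, the relaxation is
\[
\Fb(u)=\int_{\R^n} f(\na u)\,dx+\int_{\overline\Omega}f^{\infty}\Bigl(\frac{d\Da_s u}{d\abs{\Da_s u}}\Bigr)\,d\abs{\Da_s u}\quad\text{for $u\in\bvg$},
\]
and $\Fb$ attains its minimum. The model case in \cite[Example~4.3]{Sch24} is the area integrand
\begin{equation}\label{eq:area}
f(A)=\sqrt{1+\abs{A}^2}-1,
\end{equation}
which gives a fractional version of the Plateau problem. The relaxation result leaves open whether the problem one started from has a solution, that is, whether minimizers of $\Fb$ really have a singular part. \medskip

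For the classical gradient the answer depends on the geometry of $\Omega$. By the theorem of Jenkins \& Serrin \cite{JS68}, the Dirichlet problem for the minimal surface equation on a smooth domain is solvable for all smooth data exactly if $\partial\Omega$ is mean convex. Otherwise, relaxed minimizers can jump across $\partial\Omega$, and they need not be unique; see \cite{San72,Giu84,BS13}, and \cite{BBM18} for other integrands. Singular parts inside $\Omega$ are governed by the ellipticity of $f$. The standard assumption is that $f\in C^2(\Rmn)$ satisfies
\begin{equation}\label{eq:ell}\tag{E}
\abs{Df(A)}\le\Lambda\quad\text{and}\quad \lambda\frac{\abs{E}^2}{\jb{A}^{3}}\le D^2f(A)[E,E]\le\Lambda\frac{\abs{E}^2}{\jb{A}}\quad\text{for all $A,E\in\Rmn$},
\end{equation}
with $\lambda,\Lambda>0$ and $\jb{A}=\sqrt{1+\abs{A}^2}$, as \eqref{eq:area} does. Under \eqref{eq:ell}, locally bounded minimizers have no singular part in the interior \cite{Bil02,BS13}. The exponent $3$ was recently shown to be sharp by Gmeineder \cite{Gme26}, and we refer to \cite{BGS26} for an overview. Our first main result says that the fractional problem has no geometric obstruction at all.

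\begin{theorem}\label{th:main}
Let $\alpha\in(0,1)$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $g\in\Sone(\R^n;\R^m)$. Assume that $f\in C^2(\Rmn)$ satisfies \eqref{eq:ell}, $f(0)=0$ and $Df(0)=0$. Then the following holds:
\begin{itemize}
\item[$(i)$] $\Fb$ has exactly one minimizer $u$ on $\bvg$, and $\Da_su=0$. In particular, $u$ is the unique minimizer of $\F$ on $\Sg$.
\item[$(ii)$] Every minimizing sequence of $\F$ converges to $u$ in the norm of $\Sone(\R^n;\R^m)$.
\item[$(iii)$] If $m=1$ and $f$ is given by \eqref{eq:area}, then $u\in C^\infty(\Omega)$.
\end{itemize}
\end{theorem}

The key point is that the fractional variation of a function in $\bvg$ never charges $\partial\Omega$ (Theorem~\ref{th:boundary}). Indeed, a concentration of $\Da u$ on a hypersurface forces $u$ to be infinite on \emph{both} sides of it, and this is incompatible with a complementary-value condition. For functions of high integrability, the absence of such concentrations follows from \cite{CSS22}, but Theorem~\ref{th:blowup} below shows that minimizers are in general not that integrable. Inside $\Omega$ we reduce to a local system with smooth right-hand side, as was done for the fractional $p$-Laplacian in \cite{SSS18}. We then adapt the logarithmic test functions of \cite{BDM69,Bil02}. A slowly varying truncation, of a kind known from systems with measure data \cite{DHM97}, removes the need for a boundedness hypothesis. \medskip

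In view of Theorem~\ref{th:main}, one may ask what has become of the classical jump at the boundary. We answer this for the area integrand and radial data on the unit ball $B$. Note that the corresponding classical problem has a constant solution. Fix any $R_0>1$ and let $\Rcal$ be the Fr\'echet space of smooth radial functions on $\R^n$ that vanish for $\abs{x}\ge R_0$.

\begin{theorem}\label{th:blowup}
Let $\alpha\in(0,1)$, $n\ge1$, $m=1$ and $\Omega=B$, and let $f$ be given by \eqref{eq:area}. For $g\in\Rcal$, let $u$ be the minimizer from Theorem~\ref{th:main}. Then the following holds:
\begin{itemize}
\item[$(i)$] The limit $\displaystyle\kappa(g)=\lim_{\abs{x}\uparrow1}\,(1-\abs{x})^{\frac{1-\alpha}{2}}u(x)$ exists and is finite.
\item[$(ii)$] If $\kappa(g)=0$, then $\na u$ is bounded and $u\in C^{0,\alpha}(\R^n)$.
\item[$(iii)$] If $g$ is radially nonincreasing and not identically zero on $B^c$, then $\kappa(g)<0$.
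\item[$(iv)$] The set $\{g\in\Rcal:\kappa(g)\ne0\}$ is open and dense in $\Rcal$.
\end{itemize}
\end{theorem}

Thus, a smooth nonnegative bump that reaches beyond $B$ produces a solution tending to $-\infty$ at the boundary, however small its height. This is a nonlinear effect. For quadratic $f$ the minimizer solves $(-\Delta)^\alpha u=0$ in $B$ and obeys the maximum principle. The closest phenomenon we know of is the generic stickiness of nonlocal minimal graphs in the plane, found by Dipierro, Savin \& Valdinoci \cite{DSV20}. Their functional is a different one, and their solutions remain bounded.

To prove Theorem~\ref{th:blowup}, we rewrite the radial problem exactly as a pair of integral equations on the half-line with the same homogeneous kernel. One of them transports the gradient from the inside of $B$ to the outside, and the other transports the stress back. The main step is a Liouville-type result for this system (Lemma~\ref{le:liouville}), which excludes all rates of growth between the two alternatives of the theorem. \medskip

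Two questions remain open. We do not know whether the exponent $3$ in \eqref{eq:ell} is sharp for Theorem~\ref{th:main}. Moreover, our proof of Theorem~\ref{th:blowup} depends on radial symmetry, and we do not obtain boundary asymptotics for general domains and data.

Section~\ref{sec:prelims} collects the facts we need about fractional calculus and about $\Fb$. Concentration on the boundary is ruled out in Section~\ref{sec:conc}. Sections~\ref{sec:solv} and~\ref{sec:blowup} contain the proofs of Theorems~\ref{th:main} and~\ref{th:blowup}, respectively.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Throughout, we set
\[
s=\frac{1-\alpha}{2}\in\Bigl(0,\frac12\Bigr).
\]
We write $B_r(x)$ for open balls, $B_r=B_r(0)$ and $B=B_1$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $t_+=\max\{t,0\}$. Radial functions are identified with their profiles; for $n=1$, radial means even. For classical $BV$-functions we follow \cite{AFP00}. The subscript $0$ in $BV^\alpha_0$ and $\Sone_0$ refers to the complementary value $g=0$.

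\subsection{Fractional Calculus}
Let $Iu=c\,\abs{\cdot}^{2s-n}*u$ be the Riesz potential of order $2s=1-\alpha$. It is continuous from $L^1(\R^n)$ to $L^1_\loc(\R^n)$, and it is inverted by the fractional Laplacian
\[
(-\Delta)^s\phi(x)=c\int_{\R^n}\frac{\phi(x)-\phi(y)}{\abs{x-y}^{n+2s}}\,dy.
\]
The following facts can be found in \cite{SS15,CS19,KrS22}. The operator $\na$ is bounded from $W^{1,p}(\R^n)$ to $L^p(\R^n;\R^n)$ for $p\in[1,\infty]$, and $\na(-\Delta)^s\phi=\nabla\phi$ for $\phi\in\Cc(\R^n)$. A function $u\in L^1(\R^n)$ belongs to $BV^\alpha(\R^n)$ if and only if the distributional gradient of $Iu$ is a finite measure, and then
\begin{equation}\label{eq:translate}
\Da u=D(Iu).
\end{equation}
The space $\Sone(\R^n)$ consists of those $u\in BV^\alpha(\R^n)$ with $\Da_su=0$. Finally, every $u\in BV^\alpha(\R^n)$ is recovered from its fractional variation by
\begin{equation}\label{eq:ftc}
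u(x)=c\int_{\R^n}J(x-y)\cdot d\Da u(y)\quad\text{for a.e.~$x\in\R^n$, where }J(z)=\frac{z}{\abs{z}^{n+2s}}.
\end{equation}
This is proved for test functions in \cite{SS15} and extends to $BV^\alpha(\R^n)$ by the smooth approximation from \cite{CS19}.

\subsection{The Extended Functional}
An integrand as in Theorem~\ref{th:main} is strictly convex and satisfies
\begin{equation}\label{eq:growth}
c\,(\abs{A}-1)_+\le f(A)\le\Lambda\abs{A}\quad\text{and}\quad f(A)\le Df(A):A\quad\text{for all $A\in\Rmn$}.
\end{equation}
Hence, the results of \cite{Sch24} apply. The next statement combines Remark~3.4, Proposition~3.6, Theorems~3.9 and~4.1, Corollary~4.2 and Remark~5.1\,b) of that paper.

\begin{proposition}\label{prop:known}
Let $\Omega$, $g$ and $f$ be as in Theorem~\ref{th:main}. Then the following holds:
\begin{itemize}
\item[$(i)$] For $u\in\bvg$, the measure $\Da_su$ is supported in $\overline\Omega$.
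\item[$(ii)$] There is a bounded open set $\Omega'\supset\overline\Omega$ such that $\norm{w}_{L^1}+\abs{\Da w}(\R^n)\le C\abs{\Da w}(\Omega')$ for all $w\in BV^\alpha_0(\Omega;\R^m)$.
\item[$(iii)$] $\Fb$ attains its minimum on $\bvg$, which equals $\inf\{\F(g+\phi):\phi\in\Cc(\Omega;\R^m)\}$.
\item[$(iv)$] Every minimizing sequence of $\F$ is bounded in $\Sone(\R^n;\R^m)$ and has a subsequence that converges in $L^1(\R^n;\R^m)$ to a minimizer of $\Fb$.
\end{itemize}
\end{proposition}

\section{Concentration on the Boundary}\label{sec:conc}

We first determine how $u$ behaves near the points at which $Iu$ jumps.

\begin{lemma}\label{le:jump}
Let $u\in BV^\alpha(\R^n)$ and $v=Iu$. For $\Hcal^{n-1}$-a.e.\ jump point $x$ of $v$, with normal $\nu$ and one-sided limits $v^+\ne v^-$, it holds that
\[
r^{2s}u(x+rz)\to c\,(v^+-v^-)\frac{\sgn(z\cdot\nu)}{\abs{z\cdot\nu}^{2s}}\quad\text{in $L^1_\loc(\R^n)$, as a function of $z$, as $r\to0$}.
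\]
In particular, the set $\{u=0\}$ has density zero at $x$.
\end{lemma}

\begin{proof}
The measure $\abs{Dv}$ is finite, so its upper $(n-1)$-density is finite $\Hcal^{n-1}$-a.e. Let $x$ be a jump point with finite upper density and let $\mu_r$ be the distributional gradient of $v(x+r\,\cdot)$. Then
\begin{equation}\label{eq:mass}
\abs{\mu_r}(B_R)=r^{1-n}\abs{Dv}(B_{rR}(x))\le CR^{n-1}\quad\text{for all $r,R>0$}.
\end{equation}
By the definition of a jump point, $v(x+r\,\cdot)$ converges in $L^1_\loc$ to a step function. Thus, $\mu_r$ converges locally weak* to $\mu=(v^+-v^-)\,\nu\,\Hcal^{n-1}|_{\nu^\perp}$. Moreover, \eqref{eq:translate} and \eqref{eq:ftc} give $r^{2s}u(x+r\,\cdot)=c\,J*\mu_r$.

Fix $R>0$ and let $0<\delta<\min\{1/2,1/(2R)\}$. With continuous cut-off functions we split $J=J_0+J_1+J_2$, where $J_0$ is supported in $B_\delta$, $J_1$ is continuous with compact support and $J_2$ vanishes in $B_{1/\delta}$. As $\abs{J(z)}=\abs{z}^{\alpha-n}$, the bound \eqref{eq:mass} yields
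\[
\norm{J_0*\mu_r}_{L^1(B_R)}\le C(R)\,\delta^\alpha\quad\text{and}\quad\norm{J_2*\mu_r}_{L^\infty(B_R)}\le C\delta^{1-\alpha},
\]
and the same estimates hold for $\mu$. Since $J_1*\mu_r\to J_1*\mu$ pointwise and boundedly on $B_R$, we conclude that $J*\mu_r\to J*\mu$ in $L^1(B_R)$. A change of variables shows that
\[
J*\mu(z)=(v^+-v^-)\int_{\nu^\perp}\frac{z\cdot\nu}{\abs{z-y}^{n+2s}}\,d\Hcal^{n-1}(y)=c\,(v^+-v^-)\frac{\sgn(z\cdot\nu)}{\abs{z\cdot\nu}^{2s}}.
\]
This function is nonzero almost everywhere, which also gives the last assertion.
\end{proof}

\begin{theorem}\label{th:boundary}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $g\in\Sone(\R^n;\R^m)$. Then $\abs{\Da u}(\partial\Omega)=0$ for every $u\in\bvg$.
\end{theorem}

\begin{proof}
Since $\Da g$ is absolutely continuous, we may subtract $g$ and argue componentwise. So let $u\in BV^\alpha_0(\Omega)$ and $v=Iu$. The set $\{u=0\}$ contains $\Omega^c$ up to a null set, and so it has positive lower density at every point of $\partial\Omega$. By Lemma~\ref{le:jump}, the jump set of $v$ meets $\partial\Omega$ in an $\Hcal^{n-1}$-null set. On a set of finite $\Hcal^{n-1}$-measure, $Dv$ coincides with its jump part \cite[Proposition~3.92]{AFP00}. Hence, $\abs{Dv}(\partial\Omega)=0$, and the claim follows from \eqref{eq:translate}.
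\end{proof}

\begin{remark}
a) The theorem has no classical counterpart, as the indicator function of $\Omega$ shows. \smallskip

b) No integrand is involved here. Therefore, the singular term in the general relaxation formula \cite[Theorem~1.1]{Sch24} can always be integrated over $\Omega$ instead of $\overline\Omega$.
\end{remark}

\section{Solvability}\label{sec:solv}

In this section, $\Omega$, $g$ and $f$ are as in Theorem~\ref{th:main}. We begin with uniqueness, which comes from the antilocality of $\na$.

\begin{lemma}\label{le:unique}
The functional $\Fb$ has only one minimizer on $\bvg$.
\end{lemma}

\begin{proof}
Let $w$ be a component of the difference of two minimizers. Since $f$ is strictly convex and $f^\infty$ is convex, we have $\na w=0$ a.e. By Proposition~\ref{prop:known}\,$(i)$, both $w$ and $\Da w$ are then compactly supported, so their Fourier transforms are entire. For a unit vector $e$, they are related by
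\[
e\cdot\widehat{\Da w}(te)=i\,(2\pi t)^{\alpha}\,\widehat w(te)\quad\text{for $t>0$}.
\]
Unless $\widehat w(te)$ vanishes identically, the left-hand side has a zero of non-integer order at $t=0$, which is impossible. Thus, $w=0$.
\end{proof}

The next lemma turns the fractional Euler--Lagrange equation into a local one.

\begin{lemma}\label{le:local}
Let $\sigma\in (L^1+L^\infty)(\R^n;\Rmn)$ satisfy $\int_{\R^n}\sigma:\na\phi\,dx=0$ for all $\phi\in\Cc(\Omega;\R^m)$. Then $\Div\sigma$ is smooth in $\Omega$, and $\norm{\Div\sigma}_{C^1(\overline U)}\le C(U)\norm{\sigma}_{L^1+L^\infty}$ for every open $U\Subset\Omega$.
\end{lemma}

\begin{proof}
Take $\chi\in\Cc(\Omega)$ with $\chi=1$ near $\overline U$. For $\phi\in\Cc(U;\R^m)$, we have
\[
(-\Delta)^s\phi=\chi(-\Delta)^s\phi-\int_U\phi(y)\,h_y\,dy\quad\text{with}\quad h_y(x)=c\,\frac{1-\chi(x)}{\abs{x-y}^{n+2s}}.
\]
The first term on the right is an admissible test function. Applying $\na$, we therefore find that
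\[
\int_{\R^n}\sigma:\nabla\phi\,dx=-\int_U\phi(y)\cdot H(y)\,dy\quad\text{with}\quad H(y)=\int_{\R^n}\sigma\,\na h_y\,dx.
\]
The map $y\mapsto h_y$ is smooth from a neighborhood of $\overline U$ into $W^{1,1}(\R^n)\cap W^{1,\infty}(\R^n)$. Hence, $y\mapsto\na h_y$ is smooth with values in $L^1\cap L^\infty$, and the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $u$ be the unique minimizer of $\Fb$ and $v=Iu$. \smallskip

\textit{Step 1: Approximation.} Let $g_j$ be mollifications of $g$, so that $g_j\to g$ in $\Sone(\R^n;\R^m)$ and $\na g_j\in L^2$. Choose $\epsilon_j\in(0,1)$ with $\epsilon_j\to0$ and $\epsilon_j\norm{\na g_j}_{L^2}^2\to0$, and set $f_j(A)=f(A)+\frac{\epsilon_j}{2}\abs{A}^2$. By the direct method, $\int_{\R^n}f_j(\na\,\cdot\,)\,dx$ has a minimizer $u_j$ on $g_j+S^{\alpha,2}_0(\Omega;\R^m)$. This class is contained in $\Sone(\R^n;\R^m)$, because the fractional gradient of a compactly supported integrable function decays like $\abs{x}^{-n-\alpha}$. Comparing $u_j$ with $g_j+\phi$ for $\phi\in\Cc(\Omega;\R^m)$ and using Proposition~\ref{prop:known}\,$(iii)$, we obtain
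\[
\limsup_{j\to\infty}\int_{\R^n}f_j(\na u_j)\,dx\le\Fb(u).
\]
As $f$ is Lipschitz and $f\le f_j$, the functions $u_j-g_j+g$ form a minimizing sequence of $\F$. By Proposition~\ref{prop:known}\,$(iv)$ and Lemma~\ref{le:unique}, $u_j\to u$ in $L^1$. Thus, $v_j=Iu_j$ satisfies
\begin{equation}\label{eq:energy}
v_j\to v\ \text{in $L^1_\loc(\R^n;\R^m)$}\quad\text{and}\quad\int_{\R^n}\abs{\nabla v_j}+\epsilon_j\abs{\nabla v_j}^2\,dx\le C.
\end{equation}
Here and below, constants do not depend on $j$. The stresses $\sigma_j=Df(\nabla v_j)+\epsilon_j\nabla v_j$ are bounded in $L^1+L^\infty$, and the Euler--Lagrange equation of $u_j$ is the hypothesis of Lemma~\ref{le:local}. Therefore,
\begin{equation}\label{eq:system}
\Div\sigma_j=H_j\quad\text{in $\Omega$},
\end{equation}
where $H_j$ is locally bounded in $C^1$, uniformly in $j$. \smallskip

\textit{Step 2: Second derivatives.} Fix $\eta\in\Cc(\Omega)$ with $0\le\eta\le1$ and write $W_j=\jb{\nabla v_j}$. Since $f_j$ is uniformly convex with bounded second derivatives, the difference quotient method gives $v_j\in W^{2,2}_\loc(\Omega;\R^m)$. We differentiate \eqref{eq:system} with respect to $x_i$, test with $\eta^2\partial_iv_j$ and apply the Cauchy--Schwarz inequality to the form $D^2f_j(\nabla v_j)$. After summing over $i$, it follows from \eqref{eq:ell} and \eqref{eq:energy} that
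\begin{equation}\label{eq:second}
\int_\Omega\eta^2(W_j^{-3}+\epsilon_j)\abs{\nabla^2v_j}^2\,dx\le C\int_{\supp\eta}W_j+\epsilon_jW_j^2\,dx\le C.
\end{equation}

\textit{Step 3: No singular part in $\Omega$.} Let $R,\delta>0$. As $1/t$ is not integrable at infinity, there is a smooth, compactly supported $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,R]$ and $t\abs{\theta'(t)}\le\delta$. Define $T(y)=\theta(\abs{y})y$ for $y\in\R^m$ and $M=\sup\abs{T}$, and note that
\[
\sigma_j:\nabla T(v_j)\ge\theta(\abs{v_j})\,\sigma_j:\nabla v_j-\delta\abs{\sigma_j}W_j.
\]
For $L\ge1$, set $\omega_j=\min\{1,L^{-1}\log W_j\}$, so that $\omega_j\le W_j/L$ and $\abs{\nabla\omega_j}\le\abs{\nabla^2v_j}/(LW_j)$. Because $\abs{\sigma_j}\le\Lambda+\epsilon_jW_j$, Young's inequality and \eqref{eq:second} show that
\[
\int_\Omega\eta^2\abs{\sigma_j}\abs{\nabla\omega_j}\,dx\le\frac CL\int_\Omega\eta^2\bigl((W_j^{-3}+\epsilon_j)\abs{\nabla^2v_j}^2+W_j\bigr)\,dx\le\frac CL.
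\]
Moreover, $\int_{\supp\eta}(1+\abs{\sigma_j})W_j\,dx\le C$ by \eqref{eq:energy}. Testing \eqref{eq:system} with $\eta^2\omega_jT(v_j)\in W^{1,2}_0(\Omega;\R^m)$ therefore yields
\[
\int_\Omega\eta^2\omega_j\,\theta(\abs{v_j})\,\sigma_j:\nabla v_j\,dx\le C\delta+\frac{CM}{L}.
\]
By \eqref{eq:growth}, the integrand is nonnegative, and $\sigma_j:\nabla v_j\ge c\abs{\nabla v_j}$ where $W_j\ge e$. Letting first $L\to\infty$ and then $\delta\to0$, we arrive at
\[
\lim_{L\to\infty}\ \sup_j\int_{\{\abs{v_j}\le R,\ W_j\ge e^L\}}\eta^2\abs{\nabla v_j}\,dx=0\quad\text{for every $R>0$}.
\]
Consequently, for every $\Theta\in\Cc(\R^m;\R^m)$ the gradients of $\Theta(v_j)$ are locally equi-integrable in $\Omega$, and so $\Theta(v)\in W^{1,1}_\loc(\Omega;\R^m)$. By the chain rule in $BV$ \cite[Theorem~3.96]{AFP00}, its gradient is $D\Theta(v)\nabla v$, where $\nabla v=\na u$. Now let $\Theta$ be the identity near the origin and $\Theta_l(y)=l\,\Theta(y/l)$. By dominated convergence, $\Theta_l(v)\to v$ and $D\Theta_l(v)\nabla v\to\nabla v$ in $L^1(\Omega)$ as $l\to\infty$. Hence, $Dv=\nabla v\,dx$ in $\Omega$, that is, $\abs{\Da_su}(\Omega)=0$. Together with Theorem~\ref{th:boundary} and Proposition~\ref{prop:known}\,$(i)$, this proves $(i)$. \smallskip

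\textit{Step 4: Minimizing sequences.} Let $(\tilde u_j)_j$ be any minimizing sequence of $\F$. Since $\F(\frac12(u+\tilde u_j))\ge\F(u)$, the nonnegative functions
\[
\tfrac12f(\na u)+\tfrac12f(\na\tilde u_j)-f\bigl(\tfrac12(\na u+\na\tilde u_j)\bigr)
\]
tend to zero in $L^1(\R^n)$. For fixed $A$, the expression $\frac12f(A)+\frac12f(E)-f(\frac12(A+E))$ increases strictly as $E$ moves away from $A$ along a ray. Thus, every subsequence has a further subsequence along which $\na\tilde u_j\to\na u$ a.e. Scheff\'e's lemma then gives $f(\na\tilde u_j)\to f(\na u)$ in $L^1(\R^n)$. By \eqref{eq:growth} and Vitali's theorem, $\na\tilde u_j\to\na u$ in $L^1$ on bounded sets, and $(ii)$ follows from Proposition~\ref{prop:known}\,$(ii)$. \smallskip

\textit{Step 5: Smoothness.} Let $m=1$ and let $f$ be the area integrand. The Euler--Lagrange equation of $u$ and Lemma~\ref{le:local} show that $v\in W^{1,1}(\Omega)$ is a weak solution of
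\[
\Div\frac{\nabla v}{\sqrt{1+\abs{\nabla v}^2}}=H\quad\text{in $\Omega$},
\]
with $H\in C^\infty(\Omega)$. By convexity and area-strict approximation, $v$ minimizes $\int\sqrt{1+\abs{Dv}^2}+\int Hv\,dx$ under compactly supported perturbations in $BV$. Such minimizers are locally Lipschitz if $H$ is \cite{Ger76,Giu76}; for $n=1$ this follows by adding a dummy variable. Standard elliptic theory then gives $v\in C^\infty(\Omega)$. Since $J$ is locally integrable and smooth away from the origin, \eqref{eq:ftc} implies that $u\in C^\infty(\Omega)$.
\end{proof}

\section{Blow-up at the Boundary}\label{sec:blowup}

From now on we are in the setting of Theorem~\ref{th:blowup}. By uniqueness, $u$ is radial. We write $v=Iu$ and $v_0=Ig$. The radial components of $\na u$ and of the stress $Df(\na u)$ are then $v'$ and $\psi(v')$, where
\[
\psi(t)=\frac{t}{\sqrt{1+t^2}}.
\]

\subsection{Reduction to the Half-Line}
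We reserve $\rho$ for radii in $(0,1)$ and $r$ for radii in $(1,\infty)$, and we use the variables and unknowns
\[
\zeta=1-\rho^2,\quad\xi=r^2-1,\quad a(\zeta)=v'(\rho)\quad\text{and}\quad b(\xi)=v'(r).
\]
Since $v$ is smooth in $B$, the function $a$ is continuous on $(0,1]$ with $a(1)=0$. For $\xi,\zeta>0$, we define the kernel
\[
k(\xi,\zeta)=c_s\,\frac{\xi^s\zeta^{1-s}}{\xi+\zeta}\quad\text{with}\quad c_s=\frac{\sin\pi s}{\pi},
\]
and the operators
\[
KA(\xi)=\int_0^\infty k(\xi,\zeta)A(\zeta)\,\frac{d\zeta}{\zeta}\quad\text{and}\quad K^*A(\zeta)=\int_0^\infty k(\xi,\zeta)A(\xi)\,\frac{d\xi}{\xi}.
\]
Both commute with dilations. By Euler's formula $\int_0^\infty t^{-\gamma}(1+t)^{-1}dt=\pi/\sin\pi\gamma$, we have for $-s<\beta<1-s$ that
\begin{equation}\label{eq:mellin}
K[\zeta^{-\beta}]=q(\beta)\,\xi^{-\beta}\quad\text{and}\quad K^*[\xi^{\beta}]=q(\beta)\,\zeta^{\beta},\quad\text{where}\quad q(\beta)=\frac{\sin\pi s}{\sin\pi(s+\beta)}.
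\end{equation}
In particular, $K1=K^*1=1$.

\begin{proposition}\label{prop:system}
There are $\kappa_0\in\R$ and a function $G$ with $\abs{G(\xi)}\le C\min\{\xi^s,1\}$ such that
\begin{align}
0&=\int_1^\infty\psi(v'(r))\,\xi^{s-1}\,dr,\label{eq:balance}\\
\psi(a(\zeta))&=\int_0^\infty k(\xi,\zeta)\,\frac{\rho}{r}\,\psi(b(\xi))\,\frac{d\xi}{\xi}&&\text{for $0<\zeta<1$},\label{eq:in}\\
b(\xi)&=\int_0^1k(\xi,\zeta)\Bigl(\frac{\rho}{r}\Bigr)^{n-1}a(\zeta)\,\frac{d\zeta}{\zeta}+G(\xi)-\kappa_0\,r^{1-n}\xi^{s-1}&&\text{for $\xi>0$}.\label{eq:out}
\end{align}
Moreover, with a constant that depends only on $s$,
\begin{equation}\label{eq:hopf}
\abs{a(\zeta)}\le C\zeta^{-(1-s)/2}\quad\text{for $0<\zeta<1$}.
\end{equation}
If $g$ is as in Theorem~\ref{th:blowup}\,$(iii)$, then $G\le0$ and $G\not\equiv0$.
\end{proposition}

\begin{proof}
\textit{Step 1: Balayage.} For $\abs{x}>1>\abs{y}$, let
\[
P(x,y)=\frac{c_s\,\Gamma(n/2)}{\pi^{n/2}}\,\frac{(\abs{x}^2-1)^s}{(1-\abs{y}^2)^s}\,\frac{1}{\abs{x-y}^n}.
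\]
By the balayage formula of Riesz \cite{Rie38}, see also \cite{BGR61}, we have $\int_BP(x,y)\,dy\le1$ and
\begin{equation}\label{eq:riesz}
\int_BP(x,y)\abs{y-z}^{2s-n}\,dy=\abs{x-z}^{2s-n}\quad\text{for $\abs{x}>1>\abs{z}$}.
\end{equation}
Given $\phi$ on $B$, let $P\phi$ be equal to $\phi$ in $B$ and to $\int_BP(\cdot,y)\phi(y)\,dy$ outside $\overline B$. Fubini's theorem and \eqref{eq:riesz} have two consequences. First, $Iw=P(Iw)$ for every $w\in L^1(\R^n)$ that vanishes outside $B$. Second, for every $\phi\in C^\infty(\overline B)$ there is such a function $w_\phi$ with $Iw_\phi=P\phi$. Indeed, extend $\phi$ to an element of $\Cc(\R^n)$, put $h=(-\Delta)^s\phi\in L^1(\R^n)$, and take $w_\phi=h+\int_{B^c}h(x)P(x,\cdot)\,dx$ in $B$.

The classical Poisson formula, applied to the harmonic functions $1$ and $y_1$, shows for $\abs{x}=r$ that the averages of $\abs{x-\rho\omega}^{-n}$ and $\omega_1\abs{x-\rho\omega}^{-n}$ over $\omega\in\partial B$ are
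\begin{equation}\label{eq:averages}
\frac{r^{2-n}}{\xi+\zeta}\quad\text{and}\quad\frac{r^{2-n}}{\xi+\zeta}\,\frac{\rho\,x_1}{r^2},
\end{equation}
respectively. Hence, for radial $\phi$,
\[
P\phi(r)=2c_s\int_0^1\frac{\xi^sr^{2-n}\rho^{n-1}}{\zeta^s(\xi+\zeta)}\,\phi(\rho)\,d\rho.
\]
Differentiating both sides, one verifies the identity
\[
\partial_r\Bigl(\frac{\xi^sr^{2-n}\rho^{n-1}}{\zeta^s(\xi+\zeta)}\Bigr)=r^{1-n}\xi^{s-1}\Bigl(\partial_\rho\Bigl(\frac{\zeta^{1-s}\rho^n}{\xi+\zeta}\Bigr)-(n-2s)\frac{\rho^{n-1}}{\zeta^s}\Bigr).
\]
For radial $\phi\in W^{1,1}(B)$, an integration by parts now gives
\begin{equation}\label{eq:derivative}
(P\phi)'(r)=-2c_s\,r^{1-n}\xi^{s-1}\Bigl(\int_0^1\frac{\zeta^{1-s}\rho^n}{\xi+\zeta}\,\phi'(\rho)\,d\rho+\ell(\phi)\Bigr),
\end{equation}
where $\ell(\phi)=(n-2s)\int_0^1\phi(\rho)\,\zeta^{-s}\rho^{n-1}\,d\rho$. Since $K^*1=1$ and $s<1/2$, it follows that $\nabla P\phi$ is integrable outside $B$. \smallskip

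\textit{Step 2: The stress.} Let $\phi\in C^\infty(\overline B)$ be radial. The function $P\phi$ is bounded and has an integrable gradient on either side of $\partial B$. Thus, $w_\phi\in BV^\alpha_0(B)$, and Theorem~\ref{th:boundary} shows that $w_\phi\in\Sone_0(B)$. Testing the Euler--Lagrange equation of $u$ with $w_\phi$ yields
\[
\int_0^1\psi(v')\,\phi'\rho^{n-1}\,d\rho+\int_1^\infty\psi(v')\,(P\phi)'\,r^{n-1}\,dr=0.
\]
In view of \eqref{eq:derivative}, the choice $\phi=1$ gives \eqref{eq:balance}. For general $\phi$, the term with $\ell(\phi)$ then drops out. As $\phi'$ can be any element of $\Cc(0,1)$ and $d\xi=2r\,dr$, we obtain \eqref{eq:in}. Because $\abs{\psi}\le1$, $\rho/r\le1$ everywhere and $\rho/r\le2^{-1/2}$ for $\xi\ge1$, this equation implies
\[
\abs{\psi(a(\zeta))}\le1-(1-2^{-1/2})\int_1^\infty k(\xi,\zeta)\,\frac{d\xi}{\xi}\le1-c\,\zeta^{1-s}.
\]
Since $1-\psi(t)^2=\jb{t}^{-2}$, this proves \eqref{eq:hopf}. \smallskip

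\textit{Step 3: The gradient.} By Step~1, $\phi=v-v_0$ satisfies $\phi=P\phi$. We insert
\[
\frac{\xi^{s-1}\zeta^{1-s}}{\xi+\zeta}=\xi^{s-1}\zeta^{-s}-\frac{\xi^{s}\zeta^{-s}}{\xi+\zeta}
\]
into \eqref{eq:derivative}. The resulting integrals converge by \eqref{eq:hopf}, and we find \eqref{eq:out} with
\begin{gather}
\kappa_0=2c_s\Bigl(\int_0^1\zeta^{-s}\rho^n\,(v-v_0)'\,d\rho+\ell(v-v_0)\Bigr),\label{eq:kappa}\\
G(\xi)=v_0'(r)-\int_0^1k(\xi,\zeta)\Bigl(\frac{\rho}{r}\Bigr)^{n-1}v_0'(\rho)\,\frac{d\zeta}{\zeta}.\nonumber
\end{gather}
Let $U(t)=(1+t)^{(n-1)/2}v_0'(\sqrt{1+t})$ for $t>-1$ and $U(t)=0$ for $t\le-1$. This function is bounded, and it is Lipschitz near $0$. Therefore,
\[
r^{n-1}\abs{G(\xi)}=\Bigl|\int_0^\infty k\,\bigl(U(\xi)-U(-\zeta)\bigr)\,\frac{d\zeta}{\zeta}\Bigr|\le C\int_0^\infty k\,\min\{1,\xi+\zeta\}\,\frac{d\zeta}{\zeta}\le C\min\{\xi^s,1\}.
\]

\textit{Step 4: The sign of $G$.} Consider $Y=\partial_1v_0-P(\partial_1v_0)$. It vanishes in $B$ and, by \eqref{eq:averages}, equals $G(\xi)x_1/r$ outside. Hence, $Y$ is continuous, odd in $x_1$ and vanishes at infinity. By Step~1, $(-\Delta)^sY=\partial_1g$ outside $\overline B$. In particular, $G\not\equiv0$ if $g$ is as in Theorem~\ref{th:blowup}\,$(iii)$. Suppose that $Y$ has a positive maximum over $\{x_1\ge0\}$ at a point $x$. Then $x_1>0$ and $\abs{x}>1$. If $\bar y$ denotes the reflection of $y$ in $\{y_1=0\}$, we obtain the contradiction
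\[
0\ge\partial_1g(x)=c\int_{\{y_1>0\}}\frac{Y(x)-Y(y)}{\abs{x-y}^{n+2s}}+\frac{Y(x)+Y(y)}{\abs{x-\bar y}^{n+2s}}\,dy\ge c\int_{\{y_1>0\}}\frac{2Y(x)}{\abs{x-\bar y}^{n+2s}}\,dy>0.
\]
Thus, $G\le0$.
\end{proof}

\subsection{Two Liouville-Type Results}
The first result is linear and expresses the recurrence of one-dimensional random walks.

\begin{lemma}\label{le:recurrence}
Let $A:(0,\infty)\to\R$ be bounded and continuous, and suppose that $A\le K^*KA$ outside an interval $\mathcal I\subset(0,\infty)$ of positive length. Then $\sup A=\sup_{\mathcal I}A$. In particular, $A$ is constant if $A\le K^*KA$ everywhere.
\end{lemma}

\begin{proof}
In the variable $\log\zeta$, the operator $K^*K$ is the convolution with an even probability density that has exponential tails. The random walk with this step distribution enters every interval almost surely \cite[Chapter~VI]{Fel71}. Along the walk, stopped on entering $\mathcal I$, the values of $A$ form a bounded submartingale, and optional stopping gives the first claim. The second follows by shrinking $\mathcal I$ to an arbitrary point.
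\end{proof}

The second result is nonlinear, and it would be false with the identity in place of $\psi$, as $A=M+(\log(1/\zeta))_+$ shows. Its proof uses the device of P\'olya peaks from value distribution theory, see e.g.\ \cite{Hay64}.

\begin{lemma}\label{le:liouville}
Let $M\ge3$ and let $A:(0,\infty)\to[M,\infty)$ be continuous, with $A=M$ on $[1,\infty)$ and $A(\zeta)=O(\zeta^{-(1-s)/2})$ as $\zeta\to0$. If $\psi(A)\le K^*[\psi(KA)]$ on $(0,1)$, then $A$ is bounded.
\end{lemma}

\begin{proof}
\textit{Step 1: A homogeneous inequality.} Let $p=3/2$ and write $\psi(t)=\Phi(t^{-p})$ for $t\ge3$. Then $\Phi'(t^{-p})=-\frac23t^{5/2}\jb{t}^{-3}$, and $t^{5/2}\jb{t}^{-3}$ is decreasing for $t^2\ge5$. Hence, $\Phi$ is strictly decreasing and concave. Since $KA\ge M$, Jensen's inequality gives $\Phi(A^{-p})\le\Phi(K^*[(KA)^{-p}])$, that is,
\begin{equation}\label{eq:power}
A^{-p}\ge K^*[(KA)^{-p}]\quad\text{on $(0,1)$}.
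\end{equation}
Set $\beta_1=\frac35(1-s)$. We have $q(0)=1$ and $(\log q)''\ge\pi^2$, which implies
\begin{equation}\label{eq:gain}
q(p\beta)\,q(\beta)^{-p}\ge\exp\Bigl(\frac{\pi^2}{2}p(p-1)\beta^2\Bigr)\ge1+3\beta^2\quad\text{for $0<\beta\le\beta_1$}.
\end{equation}

\textit{Step 2: Absence of peaks.} We call $\zeta_0\in(0,1)$ a $(\beta,\gamma)$-peak if
\[
A(\zeta_0t)\le A(\zeta_0)\max\{t^{-\beta},t^{-\beta-\gamma}\}\quad\text{for $0<t\le1/\zeta_0$}.
\]
We claim that there is an $N=N(s)\ge1$ such that no $(\beta,\gamma)$-peak $\zeta_0$ satisfies
\begin{equation}\label{eq:nopeak}
0<\beta\le\beta_1,\quad 0\le\gamma\le\beta^N\quad\text{and}\quad\zeta_0\le\beta^N.
\end{equation}
Let $\theta=s/30$, so that $p\beta_1+\theta<1-s$. Take $N$ with $\beta_1^N\le\theta$ and suppose that there is such a peak. In this step, constants depend only on $s$. For $t<1$, convexity gives $t^{-\gamma}\le1+\frac\gamma\theta t^{-\theta}$, while $A(\zeta_0t)=M\le A(\zeta_0)$ for $t>1/\zeta_0$. Therefore,
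\[
\frac{A(\zeta_0t)}{A(\zeta_0)}\le t^{-\beta}+\frac\gamma\theta\,t^{-\beta-\theta}+(\zeta_0t)^\theta\quad\text{for all $t>0$}.
\]
Applying $K$ and using \eqref{eq:mellin} and \eqref{eq:nopeak}, we infer that
\[
\frac{KA(\zeta_0t)}{A(\zeta_0)}\le q(\beta)\,t^{-\beta}\bigl(1+y(t)\bigr)\quad\text{with}\quad y(t)=C\beta^{N\theta}(t^{-1}+t).
\]
Next, $(1+y)^{-p}\ge1-p\min\{y,1\}\ge1-py^\theta$ for $y\ge0$, so that
\[
\Bigl(\frac{KA(\zeta_0t)}{A(\zeta_0)}\Bigr)^{-p}\ge q(\beta)^{-p}\,t^{p\beta}\bigl(1-C\beta^{N\theta^2}(t^{-\theta}+t^\theta)\bigr).
\]
We apply $K^*$ and evaluate at $t=1$. By \eqref{eq:power}, \eqref{eq:mellin} and \eqref{eq:gain}, this yields
\[
1\ge1+3\beta^2-C\beta^{N\theta^2}.
\]
Since $\beta\le3/5$, this is false for $N$ large, and the claim follows. \smallskip

\textit{Step 3: No power growth.} Let $\beta_*$ be the infimum of all $\beta\ge0$ such that $A(\zeta)=O(\zeta^{-\beta})$ as $\zeta\to0$. By assumption, $\beta_*\le(1-s)/2<\beta_1$. Suppose that $\beta_*>0$, and choose $\beta>0$ with $\beta<\beta_*<\beta+\gamma$, where $\gamma=\beta^N$. For $\delta>0$, the function
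\[
\zeta\mapsto\frac{A(\zeta)}{\max\{\zeta^{-\beta},\delta\zeta^{-\beta-\gamma}\}}
\]
tends to zero as $\zeta\to0$, and so it attains its maximum over $(0,1]$ at some $\zeta_\delta$. As $A(\zeta)\zeta^\beta$ is unbounded near $0$, the maximal value tends to infinity as $\delta\to0$, which forces $\zeta_\delta\to0$. For small $\delta$, the point $\zeta_\delta$ is then a $(\beta,\gamma)$-peak that satisfies \eqref{eq:nopeak}. This contradiction shows that $\beta_*=0$. \smallskip

\textit{Step 4: Conclusion.} Let $A^*(\zeta)=\max_{[\zeta,1]}A$. Given $\zeta\le\beta_1^N$, put $\beta=\zeta^{1/N}$. By Step~3, the function $A(t)t^\beta$ attains its maximum over $(0,1]$. Any maximum point smaller than $1$ is a $(\beta,0)$-peak, so by Step~2 every maximum point is larger than $\zeta$. Thus, $A(t)t^\beta\le A^*(\zeta)$ for all $t\in(0,1]$, and hence
\[
\log A^*(\zeta/2)\le\log A^*(\zeta)+\zeta^{1/N}\log(2/\zeta).
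\]
The last term is summable along $\zeta=2^{-j}$, so $A$ is bounded.
\end{proof}

We apply the two lemmas to the minimizer.

\begin{proposition}\label{prop:onesided}
If $\kappa_0\ge0$, then $a$ and $b$ are bounded above. If in addition $G\le0$, then $a\le0$ and $b\le G$.
\end{proposition}

\begin{proof}
Since $\int_1^\infty k\,d\zeta/\zeta\ge c\min\{\xi^s,1\}$, there is an $M\ge3$ with $G(\xi)\le M\int_1^\infty k\,d\zeta/\zeta$ for all $\xi>0$. Let $A=\max\{a,M\}$ on $(0,1)$ and $A=M$ on $[1,\infty)$. Then \eqref{eq:out} gives $b\le KA$. As $KA\ge M>0$ and $\psi$ is increasing, \eqref{eq:in} gives $\psi(A)\le K^*[\psi(KA)]$ on $(0,1)$. By \eqref{eq:hopf} and Lemma~\ref{le:liouville}, $A$ is bounded, and so $a$ and $b$ are bounded above.

Now let $G\le0$, and redefine $A=a_+$ on $(0,1)$ and $A=0$ on $[1,\infty)$. This function is bounded and continuous, and again $b\le KA$. Since $\psi$ is concave on $[0,\infty)$, we get
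\[
\psi(A)\le K^*[\psi(KA)]\le\psi(K^*KA)\quad\text{on $(0,1)$}.
\]
Lemma~\ref{le:recurrence} with $\mathcal I=[1,\infty)$ shows that $A=0$. Thus, $a\le0$, and $b\le G$ by \eqref{eq:out}.
\end{proof}

\subsection{The Boundary Asymptotics}
We can now prove the second main result.

\begin{proof}[Proof of Theorem~\ref{th:blowup}]
\textit{Step 1: The limit.} By \eqref{eq:hopf} and \eqref{eq:mellin}, the integral in \eqref{eq:out} is $O(\xi^{-(1-s)/2})$. Hence,
\begin{equation}\label{eq:profile}
v'(t)=\begin{cases}O\bigl((1-t)^{-(1-s)/2}\bigr)&\text{for $0<t<1$},\\[2pt]
-2^{s-1}\kappa_0\,(t-1)^{s-1}+O\bigl((t-1)^{-(1-s)/2}\bigr)&\text{for $1<t<2$}.\end{cases}
\end{equation}
Let $e\in\partial B$ and $d\in(0,1)$. By \eqref{eq:ftc} and a change of variables,
\[
d^s\,u((1-d)e)=-c\int_{\R^n}J(e+z)\cdot d^{1-s}\nabla v(e+dz)\,dz.
\]
As $d\to0$, \eqref{eq:profile} shows that $d^{1-s}\nabla v(e+dz)$ converges in $L^1_\loc(\R^n;\R^n)$ to the field that equals $-2^{s-1}\kappa_0(z\cdot e)^{s-1}e$ for $z\cdot e>0$ and vanishes for $z\cdot e<0$. The convergence is uniform near $z=-e$, where the kernel has its integrable singularity. Moreover, \eqref{eq:profile} and the integrability of $\nabla v$ give $\int_{B_R(e)}\abs{\nabla v}\,dx\le CR^{n-1+s}$ for all $R>0$. The region $\abs{z}>L\ge2$ therefore contributes at most $CL^{-s}$, uniformly in $d$. We conclude that
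\[
\lim_{d\to0}d^s\,u((1-d)e)=c\,\kappa_0\int_{\{z\cdot e>0\}}\frac{(1+z\cdot e)(z\cdot e)^{s-1}}{\abs{e+z}^{n+2s}}\,dz.
\]
This proves $(i)$, and it shows that $\kappa(g)=c\,\kappa_0$ with $c=c(n,\alpha)>0$. \smallskip

\textit{Step 2: The regular case.} If $\kappa_0=0$, we apply Proposition~\ref{prop:onesided} to the data $g$ and $-g$ and find that $\na u$ is bounded. Then $(ii)$ follows from \eqref{eq:ftc}, since $\norm{J(\cdot+h)-J}_{L^1}=C\abs{h}^\alpha$ by homogeneity. \smallskip

\textit{Step 3: Monotone data.} Let $g$ be as in $(iii)$, so that $G\le0$ and $G\not\equiv0$. If $\kappa_0\ge0$, then $b\le G$ by Proposition~\ref{prop:onesided}, and the integral in \eqref{eq:balance} would be negative. Hence, $\kappa_0<0$. \smallskip

\textit{Step 4: Openness.} Let $g_j\to g$ in $\Rcal$, with minimizers $u_j$. As $f$ is Lipschitz, $u_j-g_j+g$ is a minimizing sequence for the datum $g$. By Theorem~\ref{th:main}\,$(ii)$, $Iu_j\to v$ in $W^{1,1}(B)$. Since \eqref{eq:hopf} holds uniformly in $j$, we can pass to the limit in \eqref{eq:kappa}. Thus, $\kappa$ is continuous on $\Rcal$. \smallskip

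\textit{Step 5: Variation of the radius.} Let $E_g(R)$ be the minimal energy for the datum $g$ and the domain $B_R$. We claim that
\begin{equation}\label{eq:hadamard}
\kappa(g)=0\quad\text{implies}\quad 0\le E_g(\tau)-E_g(1)=o(1-\tau)\ \text{ as $\tau\uparrow1$}.
\end{equation}
Let $w=u-g$ and $Z=\na w$. The function $w_\tau=\tau^\alpha w(\cdot/\tau)$ lies in $\Sone_0(B_\tau)$ and has fractional gradient $Z(\cdot/\tau)$. By the Euler--Lagrange equation of $u$ and the bound $D^2f\le\mathrm{Id}$,
\[
0\le E_g(\tau)-E_g(1)\le\F(g+w_\tau)-\F(u)\le\tfrac12\norm{Z(\cdot/\tau)-Z}_{L^2}^2.
\]
By Step~2, $a$, $b$ and $Z$ are bounded. Since $\abs{\zeta\partial_\zeta k}\le k$ and $\abs{\xi\partial_\xi k}\le k$, differentiating \eqref{eq:in} and \eqref{eq:out} shows that $\abs{\nabla Z(x)}\le C/\abs{\abs{x}-1}$ near $\partial B$. Away from $\partial B$, the field $Z$ is smooth, and $\abs{\nabla Z}\le C\abs{x}^{-n-1-\alpha}$ at infinity. For $L\ge4$ and $\tau$ close to $1$, the region $\abs{\abs{x}-1}\ge L(1-\tau)$ thus contributes at most $C(1-\tau)/L$ to the squared norm above.

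To treat the remaining layer, let $\epsilon_j\to0$. By the derivative bounds, $a(\epsilon_j\,\cdot)$ and $b(\epsilon_j\,\cdot)$ converge along a subsequence, locally uniformly on $(0,\infty)$, to bounded functions $a_\infty$ and $b_\infty$. Passing to the limit in \eqref{eq:in} and \eqref{eq:out} gives
\[
\psi(a_\infty)=K^*[\psi(b_\infty)]\quad\text{and}\quad b_\infty=Ka_\infty\quad\text{on $(0,\infty)$}.
\]
The function $\exp(2t)$ is convex in $t$. It is also a convex function of $\psi(t)$, because $\exp(2t)\jb{t}^3$ is increasing. By Jensen's inequality, $\exp(2a_\infty)\le K^*\exp(2b_\infty)\le K^*K\exp(2a_\infty)$, and Lemma~\ref{le:recurrence} shows that $a_\infty$ and $b_\infty$ are equal to the same constant. As the sequence was arbitrary, it follows that $v'(1+\epsilon t)-v'(1+\epsilon t')\to0$ as $\epsilon\to0$, locally uniformly for $t,t'\in\R\setminus\{0\}$. The same holds for the profile $v'-v_0'$ of $Z$. By dominated convergence, the layer $\abs{\abs{x}-1}<L(1-\tau)$ contributes $o(1-\tau)$. Letting $L\to\infty$ proves \eqref{eq:hadamard}. \smallskip

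\textit{Step 6: Density.} Suppose that $\kappa$ vanishes on a neighborhood of some $g\in\Rcal$, and write $g_R=R^{-\alpha}g(R\,\cdot)$ for $R\ge1$. Then there is an $R_1\in(1,R_0)$ such that $\kappa(\tilde g_R)=0$ for all $R\in[1,R_1]$ and all $\tilde g\in\Rcal$ close to $g$. By scaling,
\[
E_{\tilde g}(\tau R)=R^nE_{\tilde g_R}(\tau)\quad\text{for $\tau>0$}.
\]
Since the minimal energy depends continuously on the datum, $E_{\tilde g}$ is continuous on $[1,R_1]$. By \eqref{eq:hadamard}, its left derivative vanishes, so it is constant there. By uniqueness, the minimizer for $\tilde g$ on $B_{R_1}$ coincides with the minimizer on $B$, and hence it equals $\tilde g$ on the annulus $B_{R_1}\setminus\overline B$. Now let $\tilde g-g$ be a small, nonzero, smooth radial function supported in this annulus. Then $g$ and $\tilde g$ define the same problem on $B_{R_1}$, whose minimizer would have to agree with both of them on the annulus. This contradiction completes the proof of $(iv)$.
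\end{proof}

\begin{remark}
If $\kappa(g)\ne0$, then $u\notin L^{2/(1-\alpha)}(\R^n)$, and \eqref{eq:profile} shows that $\na u\notin L^{2/(1+\alpha)}(\R^n;\R^n)$. In particular, the minimizer in Theorem~\ref{th:main} need not be bounded or belong to $S^{\alpha,2}(\R^n)$, even for a ball and smooth, compactly supported data. The critical exponent $2/(1+\alpha)$ tends to $1$ as $\alpha\to1$, in line with the concentration at the boundary that is possible in the classical problem.
\end{remark}

\end{document}
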